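\documentclass[a4paper,12pt]{amsart}
\usepackage{mathrsfs}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}[section]

\def\SO{\operatorname{SO}}
\def\Sp{\operatorname{Sp}}
\def\SU{\operatorname{SU}}
\def\U{\operatorname{U}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\diag{\operatorname{diag}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Ric{\operatorname{Ric}}
\def\sgn{\operatorname{sgn}}
\def\tr{\operatorname{tr}}
\def\Var{\operatorname{Var}}
\def\vol{\operatorname{vol}}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
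\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Nat}{\mathcal{M}_{\mathrm{Nat}}}

\begin{document}

\title[Dimension data and naturally reductive metrics]{Dimension data and spectral uniqueness of naturally reductive metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gordon and Sutton asked whether a left-invariant naturally reductive metric on a compact simple Lie group is determined, among such metrics, by its Laplace spectrum. We show that the answer is negative for every simple group of rank $r\geq 6$: each neighborhood of a bi-invariant metric contains $2^{\lfloor r/6\rfloor}$ isospectral naturally reductive metrics, no two of which are locally isometric. For the bi-invariant metric itself, we show that the answer is affirmative on every simple group. The examples come from a family of linear relations among $\tau$-dimension data. The same calculation shows that $\U(2n+1)$ and $\Sp(n)\times\SO(2n+2)$, with suitable bi-invariant metrics, are isospectral. Thus isospectral compact symmetric spaces need not be locally isometric.
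\end{abstract}

\maketitle

\setcounter{tocdepth}{1}

\tableofcontents

\section{Introduction}

Let $G$ be a connected compact simple Lie group, and let $\Nat(G)$ be the set of left-invariant naturally reductive metrics on $G$. By the classification of D'Atri and Ziller (\cite{DAtri-Ziller}), these metrics are obtained by rescaling a bi-invariant metric along the ideals of a subalgebra. General left-invariant metrics are not determined by their Laplace spectra, as Schueth and Proctor found isospectral deformations on most classical groups (\cite{Schueth}, \cite{Proctor}). Naturally reductive metrics are more rigid. Gordon and Sutton proved in \cite{Gordon-Sutton} that each of them is spectrally isolated in $\Nat(G)$. They asked whether isolation can be strengthened to uniqueness, and pointed out that no isospectral pair was known. A bi-invariant metric is isolated among all left-invariant metrics by a theorem of Gordon, Schueth and Sutton (\cite{Gordon-Schueth-Sutton}), and Lauret proved that it is unique among them when $G=\Sp(n)$ (\cite{Lauret}).

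Our tool is the {\it $\tau$-dimension datum} of a closed subgroup $H\subset G$ and an irreducible representation $\tau$ of $H$. It is the function $\mathscr{D}_{H,\tau}(\rho)=\dim\Hom_{H}(\tau,\rho|_{H})$ on the set $\widehat{G}$ of irreducible representations of $G$. For trivial $\tau$ this is the dimension datum of Larsen and Pink (\cite{Larsen-Pink}), which Sutton used to construct isospectral quotients $G/H$ (\cite{Sutton}). An, Yu and Yu showed by factoring a determinant that the subgroups $\U(2n+1)$ and $\Sp(n)\times\SO(2n+2)$ of $\SU(4n+2)$ have the same dimension datum (\cite{An-Yu-Yu}). In \cite{Yu}, J. Yu extended the factorization to self-dual representations $\tau$ of $\U(2n+1)$ and obtained isospectral vector bundles. The spectrum of a metric on $G$ itself involves all representations of the subgroup. Our main observation is that the determinant still factors if one first sums over all $\tau$, weighted as in the heat kernel of the subgroup.

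In Section 2 we prove this factorization. It implies that the Casimir operators of the two subgroups have the same eigenvalues in every representation of $\SU(4n+2)$ (Theorem \ref{T:Casimir}). We also show that the two subgroups are isospectral to each other (Theorem \ref{T:groups}). We know of no earlier pair of isospectral compact symmetric spaces which are not locally isometric. In Section 3 we answer the question of Gordon and Sutton negatively, for $\SU(6)$ and for all simple groups of rank at least $6$ (Theorem \ref{T:main}). In Section 4 we show that uniqueness in $\Nat(G)$ does hold for a bi-invariant metric (Theorem \ref{T:unique}), although the examples of Section 3 accumulate there. We close with two questions.

\section{Heat kernel and $\tau$-dimension data}

\subsection{Root system and heat kernel}\label{SS:heat}

Let $H$ be a connected compact Lie group with an invariant inner product on its Lie algebra. Write $\Omega_{H}=-\sum X_{i}^{2}$ for the Casimir element, where $\{X_{i}\}$ is an orthonormal basis. Fix a maximal torus $T$ with weight lattice $X^{\ast}(T)$ and Weyl group $W$. Fix positive roots, write $\delta$ for their half sum, and set $P(x)=\prod_{\alpha>0}(x,\alpha)$. An irreducible representation $\tau$ with highest weight $\lambda$ has dimension $P(\lambda+\delta)/P(\delta)$, and $\Omega_{H}$ acts on it by the scalar $c(\tau)=|\lambda+\delta|^{2}-|\delta|^{2}$. Write $\chi_{\tau}$ for its character.

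Integrals over compact groups are taken with respect to Haar measure of mass $1$. The heat kernel of $H$ is
\[p_{t}^{H}=\sum_{\tau\in\widehat{H}}(\dim\tau)\,e^{-tc(\tau)}\chi_{\tau}\qquad(t>0).\]
Passing to the dual changes neither $\dim\tau$ nor $c(\tau)$. Hence, for any finite-dimensional representation $\rho$ of $H$,
\begin{equation}\label{Eq:trace}
\tr e^{-t\rho(\Omega_{H})}=\int_{H}\chi_{\rho}\,p_{t}^{H}.
\end{equation}

Let $F$ be a $W$-invariant trigonometric polynomial on $T$, regarded also as a class function on $H$. For $\mu\in X^{\ast}(T)$, write $\widehat{F}(\mu)$ for the integral over $T$ of the product of $F$ with the character $\mu$.

\begin{lemma}\label{L:sum}
Assume that $\delta\in X^{\ast}(T)$. Then
\begin{align}
\int_{H}F\,p_{t}^{H}&=\frac{e^{t|\delta|^{2}}}{|W|P(\delta)}\sum_{x\in X^{\ast}(T)}e^{-t|x|^{2}}P(x)\sum_{w\in W}\sgn(w)\widehat{F}(x-w\delta),\label{Eq:sum1}\\
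p_{t}^{H}(1)&=\frac{e^{t|\delta|^{2}}}{|W|P(\delta)^{2}}\sum_{x\in X^{\ast}(T)}e^{-t|x|^{2}}P(x)^{2}.\label{Eq:sum2}
\end{align}
\end{lemma}

\begin{proof}
Let $\tau$ have highest weight $\lambda$, and put $x=\lambda+\delta$. As in the proof of \cite[Prop. 2.2]{Yu}, Weyl's integration and character formulas give
\[\int_{H}F\chi_{\tau}=\frac{1}{|W|}\sum_{v,w\in W}\sgn(vw)\widehat{F}(vx-w\delta)=\sum_{w\in W}\sgn(w)\widehat{F}(x-w\delta).\]
As $\tau$ runs over $\widehat{H}$, $x$ runs over the strictly dominant elements of $X^{\ast}(T)$. The summands in (\ref{Eq:sum1}) and (\ref{Eq:sum2}) are $W$-invariant in $x$ and vanish when $x$ is singular. So the sum over strictly dominant $x$ is $|W|^{-1}$ times the sum over all $x$.
\end{proof}

\subsection{The case of $\U(2n+1)$ and $\Sp(n)\times\SO(2n+2)$}\label{SS:pair}

Let $n\geq 1$ and $N=2n+1$. Following \cite{An-Yu-Yu}, consider the subgroups
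\begin{align*}
H_{1}&=\{\diag(g,\overline{g}):g\in\U(N)\},\\
H_{2}&=\{\diag(g,g'):g\in\Sp(n),\ g'\in\SO(2n+2)\}
\end{align*}
of $\SU(2N)$, where $\Sp(n)\subset\SU(2n)$. Give their Lie algebras $\frh_{1},\frh_{2}$ the inner product $-\frac{1}{2}\tr(XY)$ of $\su(2N)$.

The standard maximal torus of either group has coordinates $\theta\in(\bbR/2\pi\bbZ)^{N}$ such that the element $\theta$ has eigenvalues $e^{\pm\mathbf{i}\theta_{1}},\dots,e^{\pm\mathbf{i}\theta_{N}}$ on $\bbC^{2N}$. In both cases the weight lattice is $\bbZ^{N}$ with its standard inner product. The half sums of positive roots are
\[\delta_{1}=(n,n-1,\dots,-n),\qquad\delta_{2}=(n,\dots,1;\,n,\dots,1,0).\]
They lie in $\bbZ^{N}$ and have the same length, which we denote by $|\delta|$. Both Weyl groups are contained in $W_{N}=\{\pm1\}^{N}\rtimes S_{N}$.

\begin{proposition}\label{P:factor}
For any $W_{N}$-invariant trigonometric polynomial $F$ and any $t>0$,
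\[\int_{H_{1}}F\,p_{t}^{H_{1}}=\int_{H_{2}}F\,p_{t}^{H_{2}}.\]
\end{proposition}

\begin{proof}
The $W_{N}$-invariant trigonometric polynomials form the $N$-th symmetric power of the space of even trigonometric polynomials in one variable. By polarization, it suffices to treat $F(\theta)=\prod_{k}\varphi(\theta_{k})$ with $\varphi$ even. Then $\widehat{F}(x)=\prod_{k}u(x_{k})$, where $u=\widehat{\varphi}$ is an even function on $\bbZ$ with finite support. The numbers $u(0),u(1),\dots$ play the role of the variables of the polynomial ring in \cite{Larsen-Pink} and \cite{Yu}. For integers $a\geq0$ and $b$, set
\[M_{a,b}=\sum_{y\in\bbZ}y^{a}e^{-ty^{2}}u(y-b).\]
Replacing $y$ by $-y$ gives
\begin{equation}\label{Eq:parity}
M_{a,-b}=(-1)^{a}M_{a,b}.
\end{equation}
Put
\[D_{+}=\det(M_{2i,j})_{0\leq i,j\leq n},\qquad D_{-}=\det(M_{2i-1,j})_{1\leq i,j\leq n}.\]
We write $\doteq$ for equality up to a nonzero factor which depends only on $n$. We will use the Cauchy--Binet formula in the form
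\begin{equation}\label{Eq:CB}
\sum_{x\in\bbZ^{l}}e^{-t|x|^{2}}\det\big(f_{i}(x_{k})\big)\det\big(g_{j}(x_{k})\big)=l!\,\det\Big(\sum_{y\in\bbZ}e^{-ty^{2}}f_{i}(y)g_{j}(y)\Big),
\end{equation}
where all determinants have size $l$. Write $S(x)$ for the inner sum in (\ref{Eq:sum1}).

First consider $\U(N)$. Here
\[P(x)\doteq\det(x_{k}^{a}),\qquad S(x)\doteq\det\big(u(x_{k}-b)\big),\]
with $0\leq a\leq 2n$ and $-n\leq b\leq n$. By (\ref{Eq:CB}), the sum over $x$ in (\ref{Eq:sum1}) is $\doteq\det(M_{a,b})$. For $1\leq j\leq n$, subtract the column $b=j$ from the column $b=-j$. By (\ref{Eq:parity}), the new column has entry $0$ in row $a$ if $a$ is even, and entry $-2M_{a,j}$ if $a$ is odd. After reordering rows and columns the matrix is block triangular, with determinant $\pm2^{n}D_{+}D_{-}$.

Now consider $H_{2}$. The sum in (\ref{Eq:sum1}) is the product of the corresponding sums for its two factors. For $\Sp(n)$,
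\[P(x)\doteq\det(x_{k}^{2i-1}),\qquad S(x)\doteq\det\big(u(x_{k}-j)-u(x_{k}+j)\big),\]
with $1\leq i,j\leq n$. By (\ref{Eq:CB}) and (\ref{Eq:parity}), the sum is $\doteq D_{-}$. For $\SO(2n+2)$, the half sum of positive roots has a zero coordinate. Hence summing over even sign changes gives half of the sum over all sign changes, and
\[P(x)\doteq\det(x_{k}^{2i}),\qquad S(x)\doteq\det\big(u(x_{k}-j)+u(x_{k}+j)\big),\]
with $0\leq i,j\leq n$. So this sum is $\doteq D_{+}$.

We have shown that
\[\int_{H_{i}}F\,p_{t}^{H_{i}}=\gamma_{i}\,e^{t|\delta|^{2}}D_{+}D_{-}\qquad(i=1,2),\]
where $\gamma_{1},\gamma_{2}$ are independent of $\varphi$ and $t$. For $\varphi=1$ both integrals equal $1$. Thus $\gamma_{1}=\gamma_{2}$.
\end{proof}

The splitting into even and odd blocks is the device of \cite{An-Yu-Yu} and \cite[Prop. 2.5]{Yu}. Splittings of this kind are also known in random matrix theory (\cite{Rains}, \cite{Forrester}). In \cite{Yu} the symmetry of the matrix comes from the self-duality of the highest weight. Here it comes from the sum over $y$, so no condition on $\tau$ is needed.

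\begin{theorem}\label{T:Casimir}
For any finite-dimensional representation $\rho$ of $\SU(4n+2)$, the operators $\rho(\Omega_{H_{1}})$ and $\rho(\Omega_{H_{2}})$ have the same eigenvalues with the same multiplicities. Equivalently, for any $c\geq0$,
\[\sum_{\tau\in\widehat{H_{1}},\ c(\tau)=c}(\dim\tau)\,\mathscr{D}_{H_{1},\tau}=\sum_{\tau\in\widehat{H_{2}},\ c(\tau)=c}(\dim\tau)\,\mathscr{D}_{H_{2},\tau}.\]
\end{theorem}

\begin{proof}
Elements of $\SU(2N)$ with the same eigenvalues are conjugate. So $\chi_{\rho}$ restricts to the same $W_{N}$-invariant trigonometric polynomial on the two maximal tori. By (\ref{Eq:trace}) and Prop. \ref{P:factor}, $\tr e^{-t\rho(\Omega_{H_{1}})}=\tr e^{-t\rho(\Omega_{H_{2}})}$ for all $t>0$. Now compare the coefficients of $e^{-tc}$.
\end{proof}

The case $c=0$ is the equality of dimension data in \cite{An-Yu-Yu}. In general the two sides do not match term by term. For $n=1$ and $c=3$, the representations $\tau$ have dimensions $1,1,3,3$ on the left and $2,4$ on the right.

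\subsection{Isospectral compact Lie groups}

The inner product of Subsection \ref{SS:pair} defines a bi-invariant metric $m_{i}$ on $H_{i}$. By the Peter--Weyl theorem, the heat trace of $(H_{i},m_{i})$ is $p_{t}^{H_{i}}(1)$. Up to normalization, these heat traces occur as Yang--Mills partition functions and in the study of non-intersecting Brownian motions, where they are computed by means of discrete Gaussian orthogonal polynomials (\cite{Gross-Matytsin}, \cite{Liechty}). The factorization of the Hankel determinant below is implicit in those formulas.

\begin{theorem}\label{T:groups}
For any $n\geq1$, the compact symmetric spaces $(\U(2n+1),m_{1})$ and $(\Sp(n)\times\SO(2n+2),m_{2})$ are isospectral.
\end{theorem}

\begin{proof}
Put $\mu_{a}=\sum_{y\in\bbZ}y^{a}e^{-ty^{2}}$. By (\ref{Eq:sum2}), (\ref{Eq:CB}) and the above expressions for $P$,
\begin{align*}
p_{t}^{H_{1}}(1)&\doteq e^{t|\delta|^{2}}\det(\mu_{a+b})_{0\leq a,b\leq2n},\\
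p_{t}^{H_{2}}(1)&\doteq e^{t|\delta|^{2}}\det(\mu_{2i+2j-2})_{1\leq i,j\leq n}\,\det(\mu_{2i+2j})_{0\leq i,j\leq n}.
\end{align*}
Since $\mu_{a}=0$ for odd $a$, the right hand sides are equal. So the ratio of the two heat traces is independent of $t$. Both groups are connected, so both heat traces tend to $1$ as $t\rightarrow\infty$. Hence the ratio is $1$.
\end{proof}

For example, the spectra of $\U(3)$ and of $S^{3}\times\SO(4)$ both begin with the eigenvalues $0,3,4,6$, of multiplicities $1,20,18,64$.

The group $H_{2}$ is semisimple, while the universal cover of $H_{1}$ has a Euclidean factor. So the two spaces are not locally isometric, and the spectrum of a compact symmetric space does not determine whether it is of compact type. One also gets examples on a single group. For $s\neq1$, the bi-invariant metrics $m_{1}\oplus sm_{2}$ and $sm_{1}\oplus m_{2}$ on $H_{1}\times H_{2}$ are isospectral. They are not locally isometric, since $\SU(2n+1)$ is the unique irreducible de Rham factor of largest dimension and it is scaled differently in the two metrics.

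\section{A question of Gordon--Sutton}\label{S:GS}

From now on $G$ is a connected compact simple Lie group with Lie algebra $\frg$, and $m_{0}$ is the negative of the Killing form. A positive definite $m_{0}$-symmetric operator $A$ on $\frg$ defines a left-invariant metric $m_{A}=m_{0}(A\cdot,\cdot)$. We use the following two results.

\begin{theorem}[{\cite[Thms. 3 and 7]{DAtri-Ziller}; cf. \cite[Section 3]{Gordon-Sutton}}]\label{T:DZ}
A left-invariant metric on $G$ is naturally reductive if and only if it is a positive multiple of a metric $m_{A}$ with the following property: there is a connected subgroup $K$, with Lie algebra $\frk$, such that $A$ commutes with $\Ad(K)$ and is the identity on $\frk^{\perp}$.
\end{theorem}

Replacing $K$ by its closure does not affect this property, so we may take $K$ closed.

\begin{theorem}[\cite{Ochiai-Takahashi}]\label{T:OT}
For any left-invariant metric on $G$, the identity component of the isometry group is contained in $L(G)R(G)$, where $L(G)$ and $R(G)$ are the groups of left and right translations.
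\end{theorem}

The main theorem of \cite{Gordon-Sutton} says that each $m\in\Nat(G)$ has a neighborhood in $\Nat(G)$ in which every metric isospectral to $m$ is isometric to $m$. The question raised in the introduction of that paper is whether this remains true with the neighborhood replaced by all of $\Nat(G)$. The following theorem answers it.

\begin{theorem}\label{T:main}
Let $G$ be a connected compact simple Lie group of rank $r\geq6$. Then every neighborhood of a bi-invariant metric in $\Nat(G)$ contains $2^{\lfloor r/6\rfloor}$ isospectral metrics, no two of which are locally isometric. If $\frg=\su(6)$, then every such neighborhood contains a pair of such metrics.
\end{theorem}

We first define the metrics. Suppose that $\frg$ contains commuting subalgebras $\frl_{1},\dots,\frl_{k}$, and fix isomorphisms $\frl_{j}\cong\su(4n_{j}+2)$ with $n_{j}\geq1$. Since $\frl_{j}=[\frl_{j},\frl_{j}]$, these subalgebras are mutually orthogonal. Let $\frh_{j,1},\frh_{j,2}\subset\frl_{j}$ be the subalgebras of Subsection \ref{SS:pair}. Fix positive numbers $a_{1},\dots,a_{k}$. For $\epsilon\in\{1,2\}^{k}$, put $\frk_{\epsilon}=\bigoplus_{j}\frh_{j,\epsilon_{j}}$. Let $A_{\epsilon}$ act by $a_{j}$ on $\frh_{j,\epsilon_{j}}$ and by $1$ on $\frk_{\epsilon}^{\perp}$, and write $m_{\epsilon}=m_{A_{\epsilon}}$. By Thm. \ref{T:DZ}, $m_{\epsilon}\in\Nat(G)$.

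\begin{proposition}\label{P:isospectral}
The spectrum of $(G,m_{\epsilon})$ is independent of $\epsilon$.
\end{proposition}

\begin{proof}
As $G$ is unimodular, the Laplace operator of a left-invariant metric is $-\sum X_{i}^{2}$, where $\{X_{i}\}$ is an orthonormal basis of left-invariant vector fields. Write $\Omega_{G}$ and $\Omega_{j,i}$ for the Casimir elements of $\frg$ and $\frh_{j,i}$ with respect to $m_{0}$. Then the Laplace operator of $m_{\epsilon}$ is
\[\Delta_{\epsilon}=\Omega_{G}+\sum_{1\leq j\leq k}(a_{j}^{-1}-1)\,\Omega_{j,\epsilon_{j}}.\]
By the Peter--Weyl theorem, its spectrum is the union over $\rho\in\widehat{G}$ of $\dim\rho$ copies of the spectrum of $\rho(\Delta_{\epsilon})$.

Decompose $\rho$ into irreducible representations $\rho_{1}\otimes\cdots\otimes\rho_{k}$ of $\frl_{1}\oplus\cdots\oplus\frl_{k}$, independently of $\epsilon$. On such a summand, the eigenvalues of $\rho(\Delta_{\epsilon})$ are the numbers
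\[c(\rho)+\sum_{1\leq j\leq k}(a_{j}^{-1}-1)\,\nu_{j},\]
where each $\nu_{j}$ runs over the eigenvalues of $\rho_{j}(\Omega_{j,\epsilon_{j}})$, with multiplicity. Each $\rho_{j}$ integrates to the simply connected group $\SU(4n_{j}+2)$. Since $\frl_{j}$ is simple, $m_{0}|_{\frl_{j}}$ is a positive multiple of $-\frac{1}{2}\tr(XY)$. So Thm. \ref{T:Casimir} shows that the list of the $\nu_{j}$ does not depend on $\epsilon_{j}$.
\end{proof}

\begin{proposition}\label{P:nonisometric}
Assume that $1,a_{1},\dots,a_{k}$ are distinct. If $m_{\epsilon}$ and $m_{\epsilon'}$ are locally isometric, then $\epsilon=\epsilon'$.
\end{proposition}

\begin{proof}
We may assume that $G$ is simply connected. The metrics are complete and real analytic, so a local isometry extends to an isometry $\psi:(G,m_{\epsilon})\rightarrow(G,m_{\epsilon'})$. After composing with a left translation, $\psi(1)=1$.

By Thm. \ref{T:OT}, the isometry group of $m_{\epsilon}$ has Lie algebra $\frg\oplus\frn_{\epsilon}$. Here the first summand is the Lie algebra of $L(G)$, and
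\[\frn_{\epsilon}=\{X\in\frg:[\ad X,A_{\epsilon}]=0\}.\]
As $A_{\epsilon'}$ is not a scalar, $\dim\frn_{\epsilon'}<\dim\frg$. So every homomorphism from the simple Lie algebra $\frg$ to $\frn_{\epsilon'}$ is zero, and therefore $\psi L(G)\psi^{-1}=L(G)$. Evaluating at $1$ gives $\psi L_{g}\psi^{-1}=L_{\psi(g)}$, which means that $\psi$ is an automorphism of $G$.

Then $d\psi$ preserves $m_{0}$, and hence $d\psi\circ A_{\epsilon}=A_{\epsilon'}\circ d\psi$. Comparing eigenspaces for the eigenvalue $a_{j}$, we get an isomorphism of Lie algebras $\frh_{j,\epsilon_{j}}\cong\frh_{j,\epsilon'_{j}}$. Since $\frh_{j,1}$ has a nonzero center and $\frh_{j,2}$ is semisimple, $\epsilon_{j}=\epsilon'_{j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
A connected Dynkin diagram of rank $r\geq6$ has type $\mathrm{A}$, $\mathrm{B}$, $\mathrm{C}$, $\mathrm{D}$ or $\mathrm{E}$. In each case, deleting a suitable node leaves a diagram of type $\mathrm{A}_{r-1}$. So $\frg$ contains $\su(r)$, and hence $k=\lfloor r/6\rfloor$ commuting copies of $\su(6)$. For $\frg=\su(6)$ take $k=1$. Choose $a_{1},\dots,a_{k}$ close to $1$, with $1,a_{1},\dots,a_{k}$ distinct. Then all the metrics $m_{\epsilon}$ are close to $m_{0}$, and Props. \ref{P:isospectral} and \ref{P:nonisometric} apply. Any other bi-invariant metric is a multiple of $m_{0}$.
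\end{proof}

In the smallest example, $G=\SU(6)$, the algebra $\frn_{i}$ is the normalizer of $\frh_{i}$, which is the sum of $\frh_{i}$ and its centralizer. By Schur's lemma the centralizer has dimension one, and it lies in $\frh_{i}$ only for $i=1$. So the two isospectral metrics have isometry groups of dimensions $44$ and $45$.

\section{Uniqueness of the bi-invariant metric}

Gordon and Sutton remarked that naturally reductive metrics are the most likely candidates for being isospectral to a bi-invariant metric. Here we show that this never happens on a simple group. For $G=\Sp(n)$, the second assertion below is contained in \cite[Thm. 1.2]{Lauret}.

\begin{theorem}\label{T:unique}
Let $G$ be a connected compact simple Lie group, and let $m\in\Nat(G)$. If $(G,m)$ is isospectral to some connected compact Lie group with a bi-invariant metric, then $m$ is bi-invariant. In particular, a bi-invariant metric on $G$ is not isospectral to any other metric in $\Nat(G)$.
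\end{theorem}

We recall two standard facts. Let $m$ be a left-invariant metric on a compact Lie group of dimension $d$, with heat trace $Z(t)$. By the formulas for the first three heat invariants (\cite{Berger-Gauduchon-Mazet}), as $t\rightarrow0$,
\begin{equation}\label{Eq:beta}
\log\big(t^{d/2}Z(t)\big)=\beta_{0}+\beta_{1}t+\beta(m)t^{2}+O(t^{3}),\qquad\beta(m)=\frac{|R|^{2}-|\Ric|^{2}}{180}.
\end{equation}
So $\beta(m)$ is a spectral invariant, and it depends real analytically on $m$.

Next, let $H$ be as in Subsection \ref{SS:heat}, and let
\[j_{H}(X)=\det\frac{\sinh(\ad X/2)}{\ad X/2}\]
be the Jacobian of its exponential map. As $t\rightarrow0$, uniformly for $X$ near $0$,
\begin{equation}\label{Eq:kernel}
p_{t}^{H}(\exp X)=\frac{\vol(H)}{(4\pi t)^{\dim H/2}}\,e^{t|\delta|^{2}}j_{H}(X)^{-1/2}e^{-|X|^{2}/4t}+O(t^{\infty}),
\end{equation}
and $p_{t}^{H}=O(t^{\infty})$ uniformly outside any neighborhood of $1$ (cf. \cite{Urakawa}). Indeed, the main term solves the heat equation exactly near $1$, so cutting it off gives a parametrix with exponentially small error. Taking $X=0$ shows that $\beta$ vanishes for bi-invariant metrics.

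Give $\End(\frg)$ the Hilbert--Schmidt inner product defined by $m_{0}$. Let $\mathcal{L}$ be the action of $\Omega_{G}$ on $\End(\frg)$. That is, $\mathcal{L}Q=-\sum_{i}[\ad E_{i},[\ad E_{i},Q]]$ for an $m_{0}$-orthonormal basis $\{E_{i}\}$ of $\frg$.

\begin{proposition}\label{P:beta}
For $A$ as in Theorem \ref{T:DZ},
\[\beta(m_{A})=\frac{1}{5760}\big(3|\mathcal{L}A|^{2}-(\mathcal{L}A,A)\big).\]
\end{proposition}

\begin{proof}
Take $K$ closed and put $\frp=\frk^{\perp}$. Write $\frk=\bigoplus_{j}\frk_{j}$ as an orthogonal sum of simple or one-dimensional ideals, with $A$ equal to a scalar $a_{j}$ on $\frk_{j}$. Both sides of the formula are real analytic in the parameters $a_{j}\in(0,\infty)$. So we may assume that all $a_{j}<1$.

Put $Q=1-A$. Choose an $m_{0}$-orthonormal basis $\{X_{u}\}$ of $\frk$ adapted to the decomposition. Write $Y_{u}=\ad X_{u}$, and define $\sigma_{u}$, $\kappa_{u}$ and $C$ by
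\[QX_{u}=\sigma_{u}X_{u},\qquad\kappa_{u}=-\tr_{\frk}Y_{u}^{2}=\sum_{v}|[X_{u},X_{v}]|^{2},\qquad C=-\sum_{u}\sigma_{u}Y_{u}^{2}.\]
The numbers $\sigma_{u}$ and $\kappa_{u}$ depend only on the ideal containing $X_{u}$. We have
\begin{equation}\label{Eq:kappa}
CX_{u}=\sigma_{u}\kappa_{u}X_{u},\qquad-\tr_{\frp}(Y_{u}Y_{v})=(1-\kappa_{u})\,m_{0}(X_{u},X_{v}).
\end{equation}

\smallskip

\noindent{\it Reduction to a Gaussian integral.} Give $\frk$ the invariant inner product which equals $(a_{j}^{-1}-1)^{-1}m_{0}$ on $\frk_{j}$. Then the Laplace operator of $m_{A}$ is $\Omega_{G}+\Omega_{K}$. By the Peter--Weyl theorem and (\ref{Eq:trace}),
\[Z(t)=\sum_{\rho\in\widehat{G}}(\dim\rho)\,e^{-tc(\rho)}\tr e^{-t\rho(\Omega_{K})}=\int_{K}p_{t}^{G}\,p_{t}^{K}.\]
Insert (\ref{Eq:kernel}) for $G$ and for $K$, and use exponential coordinates on $K$. Since $1+(a_{j}^{-1}-1)^{-1}=(1-a_{j})^{-1}$, the product of the two Gaussian factors is a Gaussian on $\frk$ with covariance $2tQ$. The remaining factor is $J=j_{G}^{-1/2}j_{K}^{-1/2}j_{K}$. From $\log\frac{\sinh(z/2)}{z/2}=\frac{z^{2}}{24}-\frac{z^{4}}{2880}+O(z^{6})$ we get
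\[\log J(X)=-\frac{\tr_{\frp}(\ad X)^{2}}{48}+\frac{\tr_{\frp}(\ad X)^{4}}{5760}+O(|X|^{6}).\]
Let $\xi$ be a centered Gaussian vector in $\frk$ with covariance $Q$, and put $Y=\ad\xi$. With $J$ cut off outside a small neighborhood of $0$, there are constants $\gamma>0$ and $\gamma'$ such that
\[t^{\dim G/2}Z(t)=\gamma e^{\gamma't}\,\bbE\big[J(\sqrt{2t}\,\xi)\big]+O(t^{\infty}).\]
Taking the coefficient of $t^{2}$ in the logarithm gives
\begin{equation}\label{Eq:cumulant}
\beta(m_{A})=4\Big(\frac{\bbE[\tr_{\frp}Y^{4}]}{5760}+\frac{\Var(\tr_{\frp}Y^{2})}{2\cdot48^{2}}\Big).
\end{equation}

\smallskip

\noindent{\it The moments.} By (\ref{Eq:kappa}), $\Var(\tr_{\frp}Y^{2})=2\sum_{u}\sigma_{u}^{2}(1-\kappa_{u})^{2}$. By Wick's formula,
\begin{align*}
\bbE[\tr_{\frp}Y^{4}]&=\sum_{u,v}\sigma_{u}\sigma_{v}\tr_{\frp}\big(2Y_{u}^{2}Y_{v}^{2}+Y_{u}Y_{v}Y_{u}Y_{v}\big)\\
&=3\tr_{\frp}C^{2}+\frac{1}{2}\sum_{u,v}\sigma_{u}\sigma_{v}\tr_{\frp}[Y_{u},Y_{v}]^{2}\\
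&=3\tr_{\frp}C^{2}-\frac{1}{2}\sum_{u}\sigma_{u}^{2}\kappa_{u}(1-\kappa_{u}).
\end{align*}
The last step uses (\ref{Eq:kappa}) and the fact that $[X_{u},X_{v}]=0$ unless $X_{u}$ and $X_{v}$ lie in the same ideal. Substituting in (\ref{Eq:cumulant}),
\begin{equation}\label{Eq:explicit}
2880\,\beta(m_{A})=6\tr_{\frp}C^{2}+6\sum_{u}\sigma_{u}^{2}(1-\kappa_{u})^{2}-\sum_{u}\sigma_{u}^{2}(1-\kappa_{u}).
\end{equation}

\smallskip

\noindent{\it Comparison with $\mathcal{L}$.} For $y,z\in\frg$, the invariance of $m_{0}$ gives
\begin{align*}
\sum_{i}m_{0}\big([E_{i},Q[E_{i},y]],z\big)&=\sum_{i,u}\sigma_{u}\,m_{0}(E_{i},[y,X_{u}])\,m_{0}(E_{i},[X_{u},z])\\
&=-m_{0}(Cy,z).
\end{align*}
Together with $-\sum_{i}(\ad E_{i})^{2}=1$, this shows that $\mathcal{L}Q=2(Q-C)$. By (\ref{Eq:kappa}), $Q-C$ acts by $\sigma_{u}(1-\kappa_{u})$ on $X_{u}$, and it acts by $-C$ on $\frp$. So the right hand side of (\ref{Eq:explicit}) equals $\frac{3}{2}|\mathcal{L}Q|^{2}-\frac{1}{2}(\mathcal{L}Q,Q)$. As $\mathcal{L}$ is symmetric and kills the identity, we may replace $Q$ by $A$.
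\end{proof}

\begin{lemma}\label{L:gap}
Every nonzero eigenvalue of $\mathcal{L}$ is larger than $\frac{1}{3}$.
\end{lemma}

\begin{proof}
Such an eigenvalue has the form $c=|\lambda|^{2}+\sum_{\alpha>0}(\lambda,\alpha)$, where $\lambda\neq0$ is a dominant element of the root lattice. Let $\alpha_{0}$ be a long root. The inner product comes from the Killing form, so
\[|\lambda|^{2}=2\sum_{\alpha>0}(\lambda,\alpha)^{2}\leq2|\lambda||\alpha_{0}|\sum_{\alpha>0}(\lambda,\alpha).\]
Hence $c\geq|\lambda|^{2}+|\lambda|/(2|\alpha_{0}|)$. A nonzero element of the root lattice is at least as long as a short root. If $\frg$ is not of type $\mathrm{G}_{2}$, then $|\lambda|\geq|\alpha_{0}|/\sqrt{2}$, and $c>\frac{1}{2\sqrt{2}}>\frac{1}{3}$. For $\mathrm{G}_{2}$ we have $|\alpha_{0}|^{2}=\frac{1}{4}$ and $|\lambda|^{2}\geq\frac{1}{12}$, so $c\geq\frac{1}{12}+\frac{1}{2\sqrt{3}}>\frac{1}{3}$.
\end{proof}

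\begin{proof}[Proof of Theorem \ref{T:unique}]
After rescaling, $m=m_{A}$ with $A$ as in Thm. \ref{T:DZ}. The hypothesis gives $\beta(m_{A})=0$. Write $A=\sum_{c}A_{c}$ with $\mathcal{L}A_{c}=cA_{c}$. By Prop. \ref{P:beta},
\[\sum_{c}c(3c-1)|A_{c}|^{2}=0.\]
By Lemma \ref{L:gap}, $A_{c}=0$ for all $c\neq0$. So $A$ commutes with $\Ad(G)$, and $m$ is bi-invariant. Finally, two bi-invariant metrics on $G$ are proportional. If they are isospectral, then they have the same volume, and hence are equal.
\end{proof}

The examples on $H_{1}\times H_{2}$ after Thm. \ref{T:groups} show that the second assertion of Thm. \ref{T:unique} fails for general compact groups, even up to local isometry. For simple groups, Thm. \ref{T:main} leaves only finitely many Lie algebras undecided.

\begin{question}
Let $G$ be simple of rank at most $5$, with $\frg\neq\su(6)$. Are isospectral metrics in $\Nat(G)$ isometric?
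\end{question}

It remains open whether a bi-invariant metric is spectrally unique among all left-invariant metrics (\cite[Question 1.1]{Lauret}). By (\ref{Eq:beta}), for simple groups this would follow from an affirmative answer to the next question. We have proved the inequality only for naturally reductive metrics.

\begin{question}
Let $m$ be a left-invariant metric on a compact simple Lie group which is not bi-invariant. Is $|R|^{2}>|\Ric|^{2}$?
\end{question}

\end{document}
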